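\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bfe}{\mathbf{e}}

\begin{document}

\title{Classifying Convex Central Configurations\\ of $n$ Bodies in Dimension $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corbera, Cors, and Roberts showed that the convex central configurations of the Newtonian four-body problem form a graph over an explicit three-dimensional domain. We prove the corresponding theorem for $n$ bodies in $\R^{n-2}$, for every $n\geq 4$ and every power-law potential except the harmonic one. The diagonals of the quadrilateral become two simplices crossing at a point. A convex central configuration is determined by the barycentric coordinates of this point and the relative size of the two simplices. The domain of these coordinates is given by explicit inequalities that do not involve the exponent. We also find the exact range of the angle between the diagonals, and describe the orthodiagonal, co-spherical, and pyramidal configurations.
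\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A configuration of point masses is {\em central} when the acceleration of every body is the same multiple of its displacement from the center of mass. Such configurations generate the homographic solutions of the $n$-body problem and govern the approach to collision. There are two basic questions about them. One may fix the masses and count the central configurations, or one may leave the masses free and ask which shapes occur. This paper concerns the second question for {\em convex} configurations, those in which no body belongs to the convex hull of the others.

Both questions have been answered for convex quadrilaterals under Newtonian attraction. MacMillan and Bartky~\cite{Mac} proved that a convex central configuration exists for any four masses in any cyclic order (see also Xia~\cite{Xia}), and Tomar~\cite{Tomar} has recently proved that it is unique. The shapes were classified by Corbera, Cors, and Roberts~\cite{CCR}. They fix, up to scale, the four segments into which the diagonals cut each other. If these lengths belong to an explicit three-dimensional domain, then exactly one angle $\theta$ between the diagonals makes the quadrilateral central, and otherwise none does. They also show that $\pi/3<\theta\leq\pi/2$, with equality only for kites (see also~\cite{CCRkite}).

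Four bodies in the plane are the first case in the series of $n\geq 4$ bodies spanning $\R^{n-2}$, and five bodies in space are the next. The equations of Dziobek~\cite{dzio} apply to the whole series. Moeckel~\cite{rick} used them to prove finiteness for generic masses. Dias~\cite{dias} studies the same question for homogeneous potentials, and Liu and Liu~\cite{LL} prove finiteness for five Newtonian bodies. Albouy, Fu, and Sun~\cite{AFS} relate the order of the masses to the geometry, while Albouy and Fernandes~\cite{AF} show that spatial five-body central configurations cannot converge to a planar one. These works do not provide a counterpart of the graph theorem of~\cite{CCR}, whose proof rests on there being a single equation for a single unknown angle.

Here we extend that theorem to every $n\geq 4$ and to the potentials $r^{-\alpha}$ for all real $\alpha\neq -2$. The excluded value is the harmonic potential, for which every configuration is central. A convex configuration of $n$ bodies in general position in $\R^{n-2}$ consists of two simplices that cross at one point. We call them the {\em diagonals}. Our coordinates are the barycentric coordinates $d$ of the crossing point in the two diagonals, together with a ratio $\tau$ comparing their sizes. They depend only on the similarity class of the configuration, and involve neither the masses nor the potential. The main result, Theorem~\ref{Thm:Main}, states that the convex central configurations in general position form the graph of a real-analytic map over an explicit $(n-1)$-dimensional domain $D$. This domain is the same for all $\alpha$. The case $n=4$, $\alpha=1$ is the main theorem of~\cite{CCR}.

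We also show that the configurations with prescribed bodies on each diagonal form an open ball (Theorem~\ref{Thm:Ball}). If the diagonals have $p$ and $n-p$ vertices, the angle between them satisfies
$$
\cos^2\theta \;<\; \Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1{n-p}\Bigr),
$$
and this is sharp for every $n$, $p$, and $\alpha$ (Theorem~\ref{Thm:Angle}). The configurations that are not in general position reduce to co-spherical ones with fewer bodies, so the classification covers them as well.

The proof has two stages. When the size of the configuration is normalized by means of the Lagrange multiplier, the equations can be solved by minimizing a convex function. That normalization depends on the potential, and the main difficulty is to replace it by a geometric one. We do so with two differential inequalities, obtained by reading the linearized equations as a flow on the edges of the configuration.

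Section~2 sets up the equations and derives inequalities for the mutual distances. Section~3 defines the coordinates and the domain, proves the graph theorem, and bounds the angle. Section~4 treats kites, co-spherical configurations, and pyramids. In Section~5 we show by example that the result does not extend to dimension $n-3$ for all exponents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Central Configurations in Dimension $n-2$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $q_1,\ldots,q_n$, $n\geq4$, be distinct points that affinely span $\R^{n-2}$, with masses $m_i>0$. Write $R_{ij}=\|q_i-q_j\|^2$. Fix a real number $\alpha\neq-2$ and put $\nu=(\alpha+2)/2\neq 0$. The acceleration of body $i$ is $\sum_{j\neq i}m_jR_{ij}^{-\nu}(q_j-q_i)$. Newtonian gravity corresponds to $\alpha=1$ and the logarithmic potential to $\alpha=0$.

\begin{define}
The configuration is {\em central} if, for some $\lambda\in\R$,
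\begin{equation}
\sum_{j\neq i} m_j\,(R_{ij}^{-\nu}-\lambda)(q_j-q_i)\;=\;0,\qquad i=1,\ldots,n.
\label{eq:cc}
\end{equation}
It is {\em normalized} if $\lambda=1$.
\end{define}

Taking the inner product of~(\ref{eq:cc}) with $m_iq_i$ and summing gives $\sum_{i<j}m_im_j(R_{ij}^{-\nu}-\lambda)R_{ij}=0$, so $\lambda>0$. Every central configuration can therefore be normalized by a dilation. When no masses are specified, ``central'' means central for some positive masses.

\subsection{Equations for the mutual distances}

Up to a factor, there is one nonzero vector $\Delta\in\R^n$ with $\sum\Delta_i=0$ and $\sum\Delta_iq_i=0$. Consider the symmetric matrix with off-diagonal entries $m_im_j(R_{ij}^{-\nu}-1)$ and zero row sums. Equation~(\ref{eq:cc}) with $\lambda=1$ says that each of its rows is a multiple of $\Delta$. It is thus equivalent to Dziobek's equations~\cite{dzio,rick}
\begin{equation}
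m_im_j\,(R_{ij}^{-\nu}-1)\;=\;\mu\,\Delta_i\Delta_j,\qquad i\neq j,
\label{eq:dzio}
\end{equation}
for some $\mu\in\R$.

Until Section~\ref{Sec:Pyr} we assume {\em general position}, meaning that no $\Delta_i$ vanishes. Let $\sigma_i=\pm1$ be the sign of $\Delta_i$, and number the bodies so that $\sigma_i=1$ on $P=\{1,\ldots,p\}$ and $\sigma_i=-1$ on $Q=\{p+1,\ldots,n\}$. After scaling $\Delta$ and translating the bodies, the {\em weights} $d_i=|\Delta_i|$ satisfy
\begin{equation}
d_i>0,\qquad \sum_{i\in P}d_i=\sum_{j\in Q}d_j=1,
\label{eq:weights}
\end{equation}
and $\sum_Pd_iq_i=\sum_Qd_jq_j=0$. The simplices spanned by $P$ and $Q$ are the {\em diagonals}. They cross at the origin, and the configuration is convex exactly when $2\leq p\leq n-2$. We write $d(S)=\sum_{i\in S}d_i$ for any set $S$ of bodies.

The size of the first diagonal is measured by
$$
I_P\;=\;\sum_{i\in P}d_i\|q_i\|^2\;=\;\sum_{i,k\in P,\ i<k}d_id_kR_{ik},
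$$
and $I_Q$ is defined in the same way. Set
$$
C=I_P-I_Q,\qquad N=\sum_{i=1}^nd_i^2,\qquad g_i=d_i(d_i+\sigma_iC),
$$
and note that $\sum g_i=N$. Define a symmetric matrix $A$ with zero diagonal by
\begin{equation}
R_{ij}\;=\;1+\sigma_i\sigma_jA_{ij},\qquad i\neq j.
\label{eq:RA}
\end{equation}
Expanding the squares shows that $\sum_j\Delta_jR_{ij}=C$ for every $i$. In terms of $A$ this reads
\begin{equation}
\sum_{j=1}^n d_jA_{ij}\;=\;d_i+\sigma_iC,
\label{eq:row}
\end{equation}
an equation we call {\em row $i$}. Finally, for positive $R\neq1$, let
$$
H(R)=\log|R^{-\nu}-1|,\qquad \omega(R)=R\,\frac{|R^{\nu}-1|}{|\nu|}.
$$
Then $H'=1/\omega$ on $(1,\infty)$ and $H'=-1/\omega$ on $(0,1)$. In particular, $H(R_{ij})$ is an increasing function of $A_{ij}>0$ for either sign in~(\ref{eq:RA}).

\begin{lemma}
A configuration in general position is a normalized central configuration if and only if there is a vector $u\in\R^n$ with
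\begin{equation}
A_{ij}>0\quad\mbox{and}\quad H(R_{ij})=u_i+u_j\qquad\mbox{for all } i\neq j.
\label{eq:u}
\end{equation}
The vector $u$ is unique, and the masses are proportional to $d_ie^{-u_i}$.
\label{Lemma:u}
\end{lemma}

\begin{proof}
By~(\ref{eq:dzio}), every $A_{ij}$ with $i\neq j$ has the sign of $-\nu\mu$. This sign is positive, because~(\ref{eq:row}) gives $\sum_{i,j}d_id_jA_{ij}=N$. Hence~(\ref{eq:u}) holds with $e^{u_i}=|\mu|^{1/2}d_i/m_i$. Conversely, (\ref{eq:u}) implies~(\ref{eq:dzio}) with $m_i=d_ie^{-u_i}$ and $\mu=-\nu/|\nu|$. The sums $u_i+u_j$ determine $u$.
\end{proof}

\subsection{Inequalities for the mutual distances}

Put $h=p+1$. Relabeling within each diagonal, we may suppose that
\begin{equation}
d_1\leq\cdots\leq d_p\qquad\mbox{and}\qquad d_h\geq\cdots\geq d_n.
\label{eq:order}
\end{equation}
Thus bodies $1$ and $n$ have the smallest weights on their diagonals, and bodies $p$ and $h$ the largest.

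We will need to work with matrices that are not yet known to come from a configuration. Given weights $d$ and a number $C$, call a symmetric matrix $A$ {\em admissible} if it has zero diagonal and positive off-diagonal entries, satisfies~(\ref{eq:row}) for all $i$, and satisfies $\varphi_{\sigma_i\sigma_j}(A_{ij})=u_i+u_j$, $i\neq j$, for some $u\in\R^n$ and some strictly increasing functions $\varphi_{+},\varphi_{-}$. The numbers $R_{ij}$ are then defined by~(\ref{eq:RA}). The matrix of a normalized central configuration is admissible. Part~(a) of the next lemma is due to Albouy, and we follow the proof in~\cite[Lemma~1]{AFS}.

\begin{lemma}
Let $A$ be admissible.
\begin{enumerate}
\item[(a)] If $i$ and $k$ are on the same diagonal and $j\neq i,k$, then $d_i-d_k$, $u_i-u_k$, and $A_{ij}-A_{kj}$ have the same sign, or all vanish.
\item[(b)] We have $R_{ij}\geq R_{ph}$ for $i\in P$, $j\in Q$, and $\;(d_p+d_h)R_{ph}\geq\sum_{k\neq p,h}g_k$.
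\end{enumerate}
\label{Lemma:Mono}
\end{lemma}

\begin{proof}
Each difference $A_{ij}-A_{kj}$ has the sign of $u_i-u_k$. Subtracting row $k$ from row $i$ gives $\sum_{j\neq i,k}d_j(A_{ij}-A_{kj})=(d_i-d_k)(1+A_{ik})$. This proves~(a) and the first claim in~(b). Adding rows $p$ and $h$ gives
$$
(d_p+d_h)R_{ph}\;=\;\sum_{k\neq p,h}d_k(A_{kp}+A_{kh}).
$$
For $k\neq p,h$, row $k$ and part~(a) show that $d_k+\sigma_kC\leq A_{kp}+A_{kh}$, and~(b) follows.
\end{proof}

Let $B=\mathrm{Id}-A$, and write $B[\xi]=\xi^TB\xi$, with the same notation for other matrices. If $\sum\sigma_i\xi_i=0$, then~(\ref{eq:RA}) gives
\begin{equation}
B[\xi]\;=\;-\sum_{i\neq j}\sigma_i\sigma_j\xi_i\xi_jR_{ij}.
\label{eq:gram}
\end{equation}
For an actual configuration the right-hand side equals $2\|\sum\sigma_i\xi_iq_i\|^2$. Conversely, by Schoenberg's criterion~\cite{schoenberg}, if this form is nonnegative on the hyperplane $\sigma^\perp$, then the $R_{ij}$ are the squared distances between $n$ points of a Euclidean space.

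\begin{lemma}
Every admissible matrix comes from a configuration in general position in $\R^{n-2}$ with weights $d$ and $I_P-I_Q=C$.
\label{Lemma:Real}
\end{lemma}

\begin{proof}
Exchanging $P$ and $Q$ if necessary, assume that $C\geq0$. Let $t_j=A_{1j}$, and define a symmetric matrix $M$ by
$$
M_{ik}=\max(t_i,t_k),\qquad M_{ij}=t_j,\qquad M_{jl}=0\qquad (i,k\in P,\ \ j,l\in Q).
$$
By Lemma~\ref{Lemma:Mono}(a), the off-diagonal entries of $B'=B+M$ are nonpositive. Equation~(\ref{eq:row}) says that $Bd=-C\sigma$. For $i\in P$ we have $(Md)_i\geq\sum_jt_jd_j=d_1+C$, and for $j\in Q$ we have $(Md)_j=t_j>0$. So every entry of $B'd$ is positive, and the identity
\begin{equation}
B'[\xi]\;=\;\sum_i\frac{(B'd)_i}{d_i}\,\xi_i^2\;-\;\sum_{i<j}B'_{ij}\,d_id_j\Bigl(\frac{\xi_i}{d_i}-\frac{\xi_j}{d_j}\Bigr)^2
\label{eq:Mmatrix}
\end{equation}
shows that $B'$ is positive definite.

Let $W$ be the space of vectors whose entries sum to zero both on $P$ and on $Q$. For $\xi\in W$,
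$$
M[\xi]\;=\;\sum_{i,k\in P}\max(t_i,t_k)\,\xi_i\xi_k\;=\;-\int_0^\infty\Bigl(\sum_{i\in P,\ t_i\leq s}\xi_i\Bigr)^2ds\;\leq\;0.
$$
Hence $B=B'-M$ is positive definite on $W$. Since $\sigma^\perp=W\oplus\R d$ and $Bd=-C\sigma$, the form $B$ is nonnegative on $\sigma^\perp$ and vanishes there only on $\R d$. Schoenberg's criterion gives $n$ points whose only affine dependence is $\Delta=(\sigma_id_i)$. They are therefore distinct and span $\R^{n-2}$, and~(\ref{eq:row}) identifies $C$ with $I_P-I_Q$.
\end{proof}

The last inequality of this section limits how close a body on one diagonal can be to the bodies on the other.

\begin{lemma}
Consider a normalized central configuration with $|Q|\geq3$. For every $i\in P$ and every $S\subset Q\setminus\{n\}$,
$$
\sum_{j\in S}d_jR_{ij}\;\geq\;d_n\bigl(d(S)-d_i\bigr).
$$
\label{Lemma:Close}
\end{lemma}

\begin{proof}
Let $\delta=d_n\leq1/3$. Row $n$ gives $C<\delta$. The claim is that $\sum_Sd_j(\delta-R_{ij})\leq\delta d_i$, so it is enough to treat $S=\{j\in Q\setminus\{n\}:R_{ij}<\delta\}$. We may assume this set is nonempty. It then contains $h$, by Lemma~\ref{Lemma:Mono}(a).

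\smallskip
\noindent{\bf (i) $S$ contains two bodies $j,l$.} Since $2(R_{ij}+R_{il})\geq R_{jl}>1$, the sum $X=\sum_Sd_jR_{ij}$ exceeds $\delta/2$. Row $i$ gives $d(S)-X\leq d_i+C$. Therefore $\delta(d(S)-d_i)<\delta(X+\delta)<3\delta X\leq X$.

\smallskip
\noindent{\bf (ii) $S=\{h\}$ and $i\neq p$.} Here $1<R_{ip}\leq2(R_{ih}+R_{ph})\leq4R_{ih}$. Put
$$
Y=\sum_{k\neq h}d_kA_{ik}=d_i+C-d_hA_{ih}.
$$
Then $\sum_{k\neq h}d_kA_{1k}\leq2Y$. This is clear if $i=1$. Otherwise it follows from $A_{1k}\leq A_{ik}$ for $k\neq i$ and from $d_iA_{1i}\leq d_pA_{pi}\leq Y$. Also, row $h$ and Lemma~\ref{Lemma:Mono}(a) give $A_{1h}\leq d_h-C$. Row~$1$ now yields $C<2Y+d_h(d_h-C)$, that is,
$$
2d_hA_{ih}\;<\;2d_i+C(1-d_h)+d_h^2\;<\;2d_i+d_h,
$$
where we used $C<d_h$. Consequently $d_h-d_i<d_h(\frac12+R_{ih})<3d_hR_{ih}$, which gives the claim.

\smallskip
\noindent{\bf (iii) $S=\{h\}$ and $i=p$.} We may assume that $x=d_h-d_p$ is positive. Row $p$ gives $d_hR_{ph}\geq x-C$, which is at least $\delta x$ if $C\leq2x/3$. If $C>2x/3$, then Lemma~\ref{Lemma:Mono}(b) gives
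$$
2d_hR_{ph}\;\geq\;\sum_{k\neq p,h}d_k^2+Cx\;\geq\;2\delta^2+\tfrac23x^2\;\geq\;2\delta x .
$$
This completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Space of Convex Central Configurations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $2\leq p\leq n-2$. Configurations are labeled, and similarities include reflections.

\subsection{Scale-free coordinates}

The weights $d$ supply $n-2$ coordinates. For the last one we compare the moments of the two diagonals, either about body $n$ or about the crossing point:
\begin{equation}
\tau\;=\;\frac{\sum_{i\in P}d_iR_{in}}{\sum_{j\in Q}d_jR_{jn}}\;=\;\frac{I_P+\|q_n\|^2}{I_Q+\|q_n\|^2},
\qquad\qquad \rho\;=\;\frac{I_P}{I_Q}.
\label{eq:tau}
\end{equation}
Both are invariant under similarities, and neither changes when one diagonal is rotated about the crossing point. The ratio $\tau$ leads to an explicit domain, while $\rho$ does not require the bodies to be ordered. If $J=\sum_{Q}d_jR_{jn}$, then
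$$
\tau=1+C/J\qquad\mbox{and}\qquad\rho=1+C/I_Q .
$$

Let $\widehat E$ be the set of similarity classes of central configurations in general position with diagonals $P$ and $Q$. Let $E\subset\widehat E$ be the subset on which~(\ref{eq:order}) holds and $I_P\geq I_Q$. After relabeling, every convex central configuration in general position belongs to $E$ for some $p$.

\subsection{The domain $D$}

For weights satisfying~(\ref{eq:order}), put
$$
\beta_P=\frac{N}{2d_p}-d_p,\qquad \beta_Q=\frac{N}{2d_h}-d_h .
$$
Both numbers exceed $-1$.

\begin{define}
Let $D$ be the set of pairs $(d,\tau)$ such that $d$ satisfies (\ref{eq:weights}) and~(\ref{eq:order}), $\tau\geq1$, and
\begin{equation}
\boxed{\;\frac{1}{1+\beta_Q}\;<\;\tau\;<\;1+\frac{\min(d_n,\beta_P)}{1-d_n}\;}
\label{eq:D}
\end{equation}
\end{define}

\begin{remark}
Let $n=4$. As in~\cite{CCR}, suppose that the diagonals are cut into segments of lengths $1,b$ and $a,c$, with $b\leq1$ and $c\leq a$. Then $I_P=b$, $I_Q=ac$, and
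$$
d=\Bigl(\frac{b}{1+b},\ \frac{1}{1+b},\ \frac{a}{a+c},\ \frac{c}{a+c}\Bigr),\qquad \tau=\frac{a^2+b}{a(a+c)},
$$
so $(d,\tau)$ and $(a,b,c)$ determine each other. One computes
$$
1+\beta_P=(1+b)\Bigl(1-\frac{ac}{(a+c)^2}\Bigr),\qquad 1+\beta_Q=\Bigl(1+\frac ca\Bigr)\Bigl(1-\frac{b}{(1+b)^2}\Bigr),
$$
and the three inequalities in~(\ref{eq:D}) become
$$
1+b+b^2>a^2,\qquad (a+c)^2>a^2+b,\qquad a^2+ac+c^2>1 .
$$
These define the domain of~\cite{CCR} within the region $b\geq ac$, where its remaining condition $ac<b^2+2b$ is automatic. The other half of that domain is obtained by exchanging the diagonals.
\label{Rem:four}
\end{remark}

\subsection{Normalized configurations}

We begin by solving the equations with the scale-dependent quantity $C$ in place of $\tau$. The method, minimizing an entropy-like function over matrices with given row sums, is a standard one in the theory of matrix scaling. Let
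$$
\Omega\;=\;\{(d,C):\ d\mbox{ satisfies (\ref{eq:weights}), and } 0<g_i<N/2\mbox{ for all } i\}.
$$
When the weights are ordered as in~(\ref{eq:order}), the conditions on the $g_i$ are equivalent to
\begin{equation}
-\min(d_1,\beta_Q)\;<\;C\;<\;\min(d_n,\beta_P).
\label{eq:Crange}
\end{equation}

\begin{lemma}
A normalized central configuration with data $(d,C)$ exists if and only if $(d,C)\in\Omega$. It is unique up to isometry, and $A$ and $u$ are real-analytic functions on $\Omega$.
\label{Lemma:Norm}
\end{lemma}

\begin{proof}
We may assume~(\ref{eq:order}). Let $\bfe_1,\ldots,\bfe_n$ be the standard basis of $\R^n$. The equations~(\ref{eq:row}) say that $\sum_{i<j}d_id_jA_{ij}(\bfe_i+\bfe_j)=g$. The convex hull of the vectors $\bfe_i+\bfe_j$, $i<j$, is the hypersimplex $\{x\in[0,1]^n:\sum x_i=2\}$. Hence there is a solution with all $A_{ij}>0$ exactly when $2g/N$ lies in the relative interior of this polytope, that is, when $(d,C)\in\Omega$. This proves necessity.

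Now fix $(d,C)\in\Omega$ and choose $\epsilon\in(0,1)$ with $2\epsilon\leq\sum_{k\neq p,h}g_k$. By Lemma~\ref{Lemma:Mono}(b), every admissible matrix has $A_{ij}\leq1-\epsilon$ for $i\in P$, $j\in Q$. Let $\varphi_+(s)=H(1+s)$. Let $\varphi_-$ be a continuous, strictly increasing function on $(0,\infty)$ that equals $H(1-s)$ for $s\leq1-\epsilon$. Both functions are $\log s+O(1)$ near $0$. The function
$$
\Phi(A)\;=\;\sum_{i<j}d_id_j\int_0^{A_{ij}}\varphi_{\sigma_i\sigma_j}(s)\,ds
$$
is continuous and strictly convex on the compact polytope of nonnegative solutions $(A_{ij})_{i<j}$ of~(\ref{eq:row}). Its minimizer has no zero entry, since otherwise the derivative in the direction of a positive solution would be $-\infty$. The Lagrange conditions at the minimizer are $\varphi_{\sigma_i\sigma_j}(A_{ij})=u_i+u_j$. So the minimizer is admissible, and by the choice of $\epsilon$ it satisfies~(\ref{eq:u}). Lemmas \ref{Lemma:Real} and~\ref{Lemma:u} give the required configuration. Conversely, the matrix of any such configuration satisfies the same Lagrange conditions, and must be the minimizer.

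Finally, use~(\ref{eq:u}) to regard $A_{ij}$ locally as an analytic function of $u_i+u_j$. The Jacobian of $u\mapsto(\sum_jd_id_jA_{ij})_i$ is the matrix of the positive definite form $\sum_{i<j}d_id_j\,\omega(R_{ij})(v_i+v_j)^2$. Analyticity follows from the implicit function theorem.
\end{proof}

\subsection{Changing the relative size of the diagonals}

Fix weights satisfying~(\ref{eq:order}), let $C$ vary in the interval~(\ref{eq:Crange}), and denote differentiation with respect to $C$ by a dot. Our aim is to show that $C/I_Q$ and $C/J$ increase for $C\geq0$. Put
$$
v_i=\dot u_i,\qquad w_{ij}=d_id_j\dot A_{ij}=d_id_j\,\omega(R_{ij})(v_i+v_j)\quad(i\neq j).
$$
Differentiating~(\ref{eq:row}) gives
\begin{equation}
\sum_{j\neq i}w_{ij}\;=\;\sigma_id_i .
\label{eq:flow}
\end{equation}
These resemble the equations of an electrical network, and we estimate the $w_{ij}$ as one estimates the current through a cut. Let $\chi$ be any odd nondecreasing function and set $y_i=\chi(v_i)$. Then $y_i+y_j=\chi(v_i)-\chi(-v_j)$ is either zero or has the sign of $w_{ij}$. Multiplying~(\ref{eq:flow}) by $y_i$ and summing, we obtain
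\begin{equation}
\sum_{i<j}|w_{ij}|\,|y_i+y_j|\;=\;\sum_{i\in P}d_iy_i-\sum_{j\in Q}d_jy_j .
\label{eq:cut}
\end{equation}

\begin{lemma}
$d_n\dot I_Q<I_Q$.
\label{Lemma:I}
\end{lemma}

\begin{proof}
The derivative $\dot I_Q$ is the sum of $w_{jl}$ over all pairs in $Q$. To each such pair with $w_{jl}>0$, named so that $v_j\geq v_l$, attach the nonempty interval $(-v_l,v_j]$. Select a pair $(j_1,l_1)$ whose interval has the smallest right endpoint $s_1=v_{j_1}>0$, and discard all intervals containing $s_1$. Repeat until no interval remains, obtaining pairs $(j_r,l_r)$ and numbers $s_r=v_{j_r}>0$.

Both $v_{j_r}$ and $v_{l_r}$ lie in $(-s_r,s_r]$. A pair $(j,l)$ that survives step $r$ has $v_l\leq-s_r$ and $v_j>s_r$. Hence the selected bodies $j_1,l_1,j_2,l_2,\ldots$ are all different.

For $k\in Q$ let $\gamma_k=d(\{l\in Q:v_l<v_k\})$. Apply~(\ref{eq:cut}) with $\chi(v)=\mathbf{1}_{v\geq s_r}-\mathbf{1}_{v\leq-s_r}$. Every pair discarded at step $r$ has $y_j+y_l\geq1$, so the sum of $w_{jl}$ over these pairs is at most
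$$
1-d(\{l\in Q:v_l\geq s_r\})+d(\{l\in Q:v_l\leq-s_r\})\;\leq\;\gamma_{j_r}+\gamma_{l_r}.
$$
Now sum over $r$. Since $d_n$ is the smallest weight in $Q$, and $R_{jl}>1$ within $Q$,
$$
d_n\dot I_Q\;\leq\;\sum_{k\in Q}d_k\gamma_k\;\leq\;\sum_{j,l\in Q,\ j<l}d_jd_l\;<\;I_Q ,
$$
as claimed.
\end{proof}

\begin{lemma}
$d_n\dot J\leq1-d_n<J$.
\label{Lemma:J}
\end{lemma}

\begin{proof}
The second inequality holds because $R_{jn}>1$ for $j\in Q\setminus\{n\}$. For the first, let $s=v_n$ and
$$
P_-=\{i\in P:v_i<-s\},\qquad S=\{j\in Q\setminus\{n\}:v_j\leq s\},\qquad G=\sum_{i\in P_-}|w_{in}| .
$$
Since $d_n\dot J=\sum_{l\in Q\setminus\{n\}}w_{ln}$, equation~(\ref{eq:flow}) for body $n$ gives $d_n\dot J+d_n=-\sum_Pw_{in}\leq G$. It suffices to prove that $G\leq1$ when $\dot J>0$. In that case some $l\in Q\setminus\{n\}$ has $v_l>-s$.

The function $\chi(v)=\mathbf{1}_{v>s}-\mathbf{1}_{v<-s}$ is odd and nondecreasing, whatever the sign of $s$. Let $T$ be the common value of the two sides of~(\ref{eq:cut}) for this $\chi$. From the right-hand side,
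\begin{equation}
T\;\leq\;1-d(P_-)+d(\{j\in Q:v_j<-s\})-d(\{j\in Q:v_j>s\}).
\label{eq:Tup0}
\end{equation}
The first set in braces omits $l$, so its weight is at most $1-d_n$. The second has weight $1-d_n-d(S)$. Thus
\begin{equation}
T\;\leq\;1+d(S)-d(P_-).
\label{eq:Tup}
\end{equation}

Next let $i\in P_-$ and $j\in S\cup\{n\}$. Then $y_i+y_j=\mathbf{1}_{v_i>s}-1-\mathbf{1}_{v_j<-s}\leq-1$, because $v_i>s$ forces $s<-s$ and hence $v_j<-s$. The left-hand side of~(\ref{eq:cut}) therefore gives
\begin{equation}
T\;\geq\;\sum_{i\in P_-}\Bigl(|w_{in}|+\sum_{j\in S}|w_{ij}|\Bigr)\;\geq\;G\;>\;0 .
\label{eq:Tlow}
\end{equation}

Suppose that $Q=\{l,n\}$. If $S$ is empty, then $T\leq1$ by~(\ref{eq:Tup}). Otherwise $-s<v_l\leq s$, so $s>0$, no body of $Q$ has $v_j<-s$, and $T\leq1$ by~(\ref{eq:Tup0}). In both cases $G\leq1$.

Suppose now that $|Q|\geq3$, and let $i\in P_-$, $j\in S$. We have $R_{ij}\leq R_{in}<1$, and $\omega(R)/R$ decreases on $(0,1)$, so $\omega(R_{ij})\geq R_{ij}\,\omega(R_{in})$. Moreover $v_i+v_j\leq v_i+v_n<0$. It follows that $|w_{ij}|\geq|w_{in}|\,d_jR_{ij}/d_n$. By~(\ref{eq:Tlow}) and Lemma~\ref{Lemma:Close},
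$$
T\;\geq\;\sum_{i\in P_-}|w_{in}|\bigl(1+d(S)-d_i\bigr)\;\geq\;G\,\bigl(1+d(S)-d(P_-)\bigr)\;\geq\;G\,T,
$$
where the last step is~(\ref{eq:Tup}). Since $T>0$, we conclude that $G\leq1$.
\end{proof}

\subsection{$E$ is a graph over $D$}

We can now prove the main result.

\begin{theorem}
Let $n\geq4$, $2\leq p\leq n-2$, and $\alpha\neq-2$. For each $(d,\tau)\in D$ there is exactly one central configuration with positive masses and coordinates $(d,\tau)$, up to similarity. Every point of $E$ has its coordinates in $D$. The configuration determines the masses up to a common factor, and its shape and mass ratios are real-analytic functions of $(d,\tau)$. Thus $E$ is the graph of a real-analytic map over the domain $D$, which does not depend on $\alpha$.
\label{Thm:Main}
\end{theorem}

\begin{proof}
Fix weights $d$ satisfying~(\ref{eq:order}) and let $C_+=\min(d_n,\beta_P)$. By Lemma~\ref{Lemma:Norm}, the normalized central configurations with these weights and with $I_P\geq I_Q$ are parametrized by
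$$
\Lambda\;=\;\{C\geq0:\ -\beta_Q<C<C_+\}.
$$
Every point of $E$ with weights $d$ is represented by one of them. We show that $C\mapsto\tau$ is a bijection from $\Lambda$ onto the fiber $D_d=\{\tau:(d,\tau)\in D\}$.

\smallskip
\noindent{\bf (i) Uniqueness.} On $\Lambda$ we have $0\leq C<d_n$, so Lemma~\ref{Lemma:J} gives
\begin{equation}
\dot\tau\;=\;\frac{J-C\dot J}{J^2}\;>\;0 .
\label{eq:taudot}
\end{equation}

\noindent{\bf (ii) Range.} Suppose first that $\Lambda$ is nonempty. For each $k$, the equations~(\ref{eq:row}) imply
\begin{equation}
\sum_{j}d_kd_jA_{kj}=g_k,\qquad\quad \sum_{i<j,\ \ i,j\neq k}d_id_jA_{ij}=\frac N2-g_k ,
\label{eq:faces}
\end{equation}
and all terms in these sums are nonnegative. As $C\to C_+$, either $g_n\to0$ or $g_p\to N/2$. In both cases~(\ref{eq:faces}) shows that $A_{jn}\to0$ for all $j\in Q$. Hence $J\to1-d_n$, and $\tau$ tends to the upper bound in~(\ref{eq:D}).

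If $\beta_Q>0$, the least point of $\Lambda$ is $C=0$. There $\tau=1$, which is the least point of $D_d$. If $\beta_Q\leq0$, let $C\to-\beta_Q$. Then $g_h\to N/2$, so $A_{in}\to0$ for all $i\in P$. Hence $J+C=\sum_Pd_iR_{in}\to1$ and $\tau\to1/(1+\beta_Q)$. In either case, (\ref{eq:taudot}) shows that $\tau$ maps $\Lambda$ onto $D_d$.

Suppose next that $\Lambda$ is empty. If $C_+\leq0$, then $D_d$ is empty as well. Otherwise $0<C_+\leq-\beta_Q$. If we had $C_+<d_n$, then at $C=C_+$ all $g_i$ would be positive, with $g_p=N/2$ and $g_h\geq N/2$, contradicting $\sum g_i=N$. So $C_+=d_n\leq-\beta_Q$. The upper bound in~(\ref{eq:D}) is then $1/(1-d_n)\leq1/(1+\beta_Q)$, and again $D_d$ is empty.

\smallskip
This proves that $(d,\tau)$ maps $E$ bijectively onto $D$. It also shows that each point of $E$ has only one normalized representative, so Lemma~\ref{Lemma:u} determines the mass ratios. By~(\ref{eq:taudot}) and the inverse function theorem, $C$ is the restriction of an analytic function of $(d,\tau)$ near each point of $D$. Lemma~\ref{Lemma:Norm} then gives the analyticity of the distances and masses.
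\end{proof}

By Remark~\ref{Rem:four}, the case $n=4$ says that the theorem of Corbera, Cors, and Roberts holds on their domain for every $\alpha\neq-2$. With the ratio $\rho$, the relabeled copies of $E$ fit together in a single chart.

\begin{theorem}
A convex central configuration in general position is determined up to similarity by its weights $d$ and the ratio $\rho=I_P/I_Q$. The set $\widehat E$ is an $(n-1)$-dimensional real-analytic submanifold of the space of similarity classes, with global coordinates $(d,\rho)$. It is diffeomorphic to the open hypersimplex $\{x\in(0,1)^n:\sum x_i=2\}$, and hence to an open ball.
\label{Thm:Ball}
\end{theorem}

\begin{proof}
For $C\geq0$, Lemma~\ref{Lemma:I} gives $\dot\rho=(I_Q-C\dot I_Q)/I_Q^2>0$. Exchanging the diagonals replaces $(C,\rho)$ by $(-C,1/\rho)$, so $\dot\rho>0$ for $C\leq0$ too. Thus $(d,C)\mapsto(d,\rho)$ is an analytic diffeomorphism of $\Omega$ onto an open set. By Lemma~\ref{Lemma:Norm}, $\widehat E$ is an analytic graph over this set.

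It remains to invert the map $(d,C)\mapsto x=2g/N$ from $\Omega$ to the open hypersimplex. Given $x$ and $C'\in\R$, the positive root $d_i'$ of $d_i'(d_i'+\sigma_iC')=x_i$ satisfies
$$
\sigma_id_i'\;=\;\tfrac12\Bigl(-C'+\sigma_i\sqrt{C'^2+4x_i}\,\Bigr).
$$
The sum of these numbers has negative derivative in $C'$ and runs from $+\infty$ to $-\infty$. It vanishes for exactly one $C'$, which depends analytically on $x$. Dividing $(d',C')$ by $\sum_Pd_i'$ gives the unique point of $\Omega$ that maps to $x$.
\end{proof}

\subsection{The angle between the diagonals}

Let $\theta\in(0,\pi/2]$ be the smallest angle between a line in the affine span of one diagonal and a line in the affine span of the other. We work with the normalized configuration and assume~(\ref{eq:order}).

\begin{lemma}
Let $i,i'\in P$ and $j,j'\in Q$, with $d_i\geq d_{i'}$ and $d_j\geq d_{j'}$. Then
$$
\Gamma\;=\;2\,(q_i-q_{i'})\cdot(q_j-q_{j'})\;=\;A_{ij}-A_{i'j}-A_{ij'}+A_{i'j'}\;\geq\;0,
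$$
with equality if and only if $d_i=d_{i'}$ or $d_j=d_{j'}$.
\label{Lemma:Super}
\end{lemma}

\begin{proof}
If either pair of weights is equal, then $\Gamma=0$ by Lemma~\ref{Lemma:Mono}(a). Otherwise $R_{i'j}$ and $R_{ij'}$ lie strictly between $R_{ij}$ and $R_{i'j'}$, and by~(\ref{eq:u}),
\begin{equation}
H(R_{ij})+H(R_{i'j'})\;=\;H(R_{i'j})+H(R_{ij'})\;=\;H(R_{ii'})+H(R_{jj'}).
\label{eq:three}
\end{equation}

Suppose that $\nu\geq1$. Then $H<0$ on $(1,\infty)$, so the common value $2\bar u$ in~(\ref{eq:three}) is negative. On $P\times Q$ we have $A_{ij}=\eta(u_i+u_j)$, where
$$
\eta(s)=1-(1+e^s)^{-1/\nu},\qquad \eta'(s)=\frac{(1+e^s)^{1-1/\nu}}{4\nu\cosh^2(s/2)} .
$$
Since $\bar u<0$, we have $\eta'(\bar u+s)>\eta'(\bar u-s)$ for $s>0$. So $\eta(\bar u+s)+\eta(\bar u-s)$ is strictly increasing for $s\geq0$. Both $A_{ij}+A_{i'j'}$ and $A_{i'j}+A_{ij'}$ have this form, the first with the larger $s$. Hence $\Gamma>0$.

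Suppose that $\nu<1$ and, for a contradiction, that $\Gamma\leq0$. Then $2\bar R:=R_{ij}+R_{i'j'}\geq R_{i'j}+R_{ij'}$. By Euler's quadrilateral inequality, these four squared distances add up to at least $R_{ii'}+R_{jj'}>2$. So $\bar R>1/2$. On $(0,1)$,
$$
\omega(R)\;=\;R(1-R)\cdot\frac{1}{1-R}\int_R^1t^{\nu-1}\,dt,
$$
and the second factor decreases with $R$. Thus $\omega(\bar R+s)<\omega(\bar R-s)$ for $0<s<1-\bar R$, and $H(\bar R+s)+H(\bar R-s)$ is strictly decreasing in $s$. As $H$ decreases on $(0,1)$,
$$
H(R_{i'j})+H(R_{ij'})\;\geq\;H(R_{i'j})+H(2\bar R-R_{i'j})\;>\;H(R_{ij})+H(R_{i'j'}),
$$
contrary to~(\ref{eq:three}).
\end{proof}

\begin{theorem}
For every $\alpha\neq-2$, the values of $\theta$ on $\widehat E$ are exactly the angles in $(0,\pi/2]$ with
\begin{equation}
\cos^2\theta\;<\;\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1{n-p}\Bigr).
\label{eq:angle}
\end{equation}
\label{Thm:Angle}
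\end{theorem}

\begin{proof}
We may assume that $C\geq0$, and we use $t$, $M$, and the positive definite matrix $B'=B+M$ from the proof of Lemma~\ref{Lemma:Real}. Let $\xi$ and $\zeta$ be nonzero vectors with zero sum, supported on $P$ and $Q$ respectively. By~(\ref{eq:gram}), the squared cosine of the angle between $\sum\xi_iq_i$ and $\sum\zeta_jq_j$ is
\begin{equation}
\frac{(\xi^TA\zeta)^2}{B[\xi]\,B[\zeta]} .
\label{eq:cos}
\end{equation}

Scale $\xi$ so that $\sum|\xi_i|=2$. In terms of its positive and negative parts, $\xi=\sum_{i,k}\xi_i^+\xi_k^-(\bfe_i-\bfe_k)$. This is a convex combination of vectors $\pm(\bfe_i-\bfe_{i'})$ with $i>i'$. Let $x$ be the corresponding combination of the $\bfe_i$, and $z$ that of the $\bfe_{i'}$. Then $x$ and $z$ are probability vectors, $x_i+z_i=|\xi_i|$, and $x_1=z_p=0$. Treat $\zeta$ in the same way, with the order of the indices reversed, and let $\tilde x$ be the analogue of $x$.

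\smallskip
\noindent{\bf (i) The numerator.} In the notation of Lemma~\ref{Lemma:Super}, $0\leq\Gamma\leq A_{ij}-A_{i'j}\leq A_{ij}-t_j=-B'_{ij}$. Averaging gives $|\xi^TA\zeta|\leq-x^TB'\tilde x$. Since $x$ and $\tilde x$ are linearly independent, the Cauchy--Schwarz inequality yields
\begin{equation}
(\xi^TA\zeta)^2\;<\;B'[x]\,B'[\tilde x].
\label{eq:num}
\end{equation}

\noindent{\bf (ii) The denominator.} For distinct $i,k\in P$ we have $A_{ik}=\psi(u_i+u_k)$, where $\psi$ is the inverse of $s\mapsto H(1+s)$. This function is positive and increasing. It is also convex, because $\psi'=\omega(1+\psi)$ and $\omega$ increases on $(1,\infty)$. To the right of the largest of these sums $u_i+u_k$, replace $\psi$ by its tangent line, so that it is defined on all of $\R$. For all $i,k\in P$, including $i=k$, put
$$
K_{ik}=\psi(u_i+u_k),\qquad \kappa=K_{11},\qquad L_{ik}=K_{ik}-K_{1i}-K_{1k}+\kappa .
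$$
All entries of $K$ are at least $\kappa$, and $K_{1i}=t_i$ for $i\neq1$. By convexity, whenever $i\geq i'$ and $k\geq k'$,
$$
0\;\leq\;K_{ik}-K_{i'k}-K_{ik'}+K_{i'k'}\;\leq\;L_{ik}.
$$
Averaging gives $K[\xi]\leq L[x]=K[x]-2\sum t_ix_i+\kappa$. On vectors supported in $P$ we have $B[\xi]=\sum(1+K_{ii})\xi_i^2-K[\xi]$. Since $\xi_i^2\geq x_i^2+z_i^2$ and $\sum z_i^2\geq1/(p-1)$, it follows that
$$
B[\xi]\;\geq\;B[x]+2\sum_it_ix_i-\kappa+\frac{1+\kappa}{p-1}.
$$
Furthermore,
$$
2\sum_it_ix_i-\kappa-M[x]\;=\;\sum_{i,k}x_ix_k\bigl(\min(t_i,t_k)-\kappa\bigr)\;\geq\;\sum_i(t_i-\kappa)x_i^2\;\geq\;0 .
$$
Using $\sum x_i^2\leq1$, we obtain
$$
B[\xi]-B'[x]\;\geq\;\frac{1}{p-1}\sum_i(1+t_i)x_i^2\;\geq\;\frac{B'[x]}{p-1},
$$
because $B'$ has diagonal entries $1+t_i$ on $P$ and nonpositive off-diagonal entries. Thus $B'[x]\leq(1-1/p)B[\xi]$.

This step did not use the sign of $C$, and it implies $B[x]\leq(1-1/p)B[\xi]$ since $M[x]\geq0$. Applying it to the other diagonal, where $M$ vanishes, gives $B'[\tilde x]=B[\tilde x]\leq(1-1/(n-p))B[\zeta]$. Together with (\ref{eq:cos}) and~(\ref{eq:num}), this proves~(\ref{eq:angle}).

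\smallskip
\noindent{\bf (iii) Sharpness.} Take $C=0$ and $d_p=d_h=1-\epsilon$, and divide the remaining weight $\epsilon$ equally among the other bodies of each diagonal. For small $\epsilon>0$ this is a point of $\Omega$. Let $\epsilon\to0$. For $k\neq p,h$, row $k$ shows that $A_{kp}$ and $A_{kh}$ tend to zero. By Lemma~\ref{Lemma:Mono}(a), so do all the $A_{kj}$. Row $p$ then gives $A_{ph}\to1$. For
$$
\xi=\bfe_p-\frac1p\sum_{i\in P}\bfe_i,\qquad \zeta=\bfe_h-\frac1{n-p}\sum_{j\in Q}\bfe_j,
$$
the quotient~(\ref{eq:cos}) tends to the right-hand side of~(\ref{eq:angle}). On the other hand, equal weights on each diagonal and $C=0$ give a point of $\Omega$ at which $\theta=\pi/2$, by Lemma~\ref{Lemma:Super}. Since $\widehat E$ is connected, all intermediate values occur.
\end{proof}

\begin{remark}
For four bodies, (\ref{eq:angle}) is the bound $\theta>\pi/3$ of~\cite{CCR}, now for every exponent. For five bodies in space the diagonals are a segment and a triangle. The angle between them exceeds $\arccos(1/\sqrt3)\approx54.7^\circ$, and no larger constant is possible.
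\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Special Families of Central Configurations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Kites}

Call a convex configuration a {\em kite} if every permutation of the bodies on one of its diagonals is induced by an isometry that fixes the other bodies. That diagonal is then a regular simplex. For $n=4$ this is the usual notion, and the next result extends the theorem on perpendicular diagonals in~\cite{CCRkite}.

\begin{theorem}
For a configuration in $\widehat E$, the following are equivalent: it is a kite; its diagonals are orthogonal; one diagonal passes through the centroid of the other.
\end{theorem}

\begin{proof}
The third condition says that the weights on some diagonal are all equal. By Lemma~\ref{Lemma:Super}, this is equivalent to the second. Equal weights on a diagonal give equal values of $u_i$ by Lemma~\ref{Lemma:Mono}(a), so permuting those bodies preserves all distances. Conversely, isometries preserve the weights.
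\end{proof}

\subsection{Co-spherical configurations}

The bodies lie on a sphere exactly when $\|q_i\|^2$ is an affine function of $q_i$, that is, when $C=\sum\Delta_i\|q_i\|^2=0$. The co-spherical central configurations therefore occupy the face $\tau=1$ of $D$. By Lemma~\ref{Lemma:Norm}, they form a graph over the $(n-2)$-dimensional set of weights with $2d_i^2<N$ for all $i$. For $n=4$ and $\alpha=1$ this is the surface studied by Cors and Roberts~\cite{CR}.

\subsection{Pyramids}
\label{Sec:Pyr}

It remains to consider the central configurations spanning $\R^{n-2}$ for which some $\Delta_i$ vanishes. Call such a body an {\em apex}, and call the set of remaining bodies the {\em base}. For five bodies the following description is well known (see~\cite{AF}).

\begin{theorem}
In a normalized central configuration with an apex, the base is a normalized, convex, co-spherical central configuration in general position in its affine span. Each apex is at unit distance from all other bodies. Conversely, any such base can be completed in this way by any number of apexes with arbitrary positive masses, uniquely up to isometry.
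\end{theorem}

\begin{proof}
By~(\ref{eq:dzio}), an apex $i$ has $R_{ij}=1$ for all $j\neq i$, and the base is central and normalized. Also $C=\sum_j\Delta_jR_{ij}=0$. If one diagonal of the base were a single body, then $I_P=I_Q=0$ and two bodies would coincide. So the base is convex and co-spherical.

Conversely, if $C=0$, then $Bd=0$, and identity~(\ref{eq:Mmatrix}) with $B$ in place of $B'$ shows that $B$ is positive semidefinite. Vectors with Gram matrix $(\sigma_i\sigma_jB_{ij}/2)$ have length $1/\sqrt2$ and form a copy of the base. Add vectors of length $1/\sqrt2$ that are orthogonal to these and to each other. They create no new affine dependence, all new distances equal $1$, and~(\ref{eq:dzio}) holds whatever their masses.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Open Questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have classified the convex central configurations of $n$ bodies spanning $\R^{n-2}$ for all $n\geq4$ and all $\alpha\neq-2$. Those in general position form $(n-1)$-dimensional graphs over explicit domains, and the others are pyramids over co-spherical bases. Neither the domains nor the range of the angle between the diagonals depends on the exponent.

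No statement of this generality holds in dimension $n-3$. Take $\alpha=-4$, an exponent for which Nurowski~\cite{nur} has found continua of planar central configurations. Place six bodies on the unit sphere in $\R^3$ so that
$$
\sum m_i=1,\qquad \sum m_iq_i=0,\qquad \sum m_iq_iq_i^T=\tfrac13\,\mathrm{Id}.
$$
Then $\sum_jm_jR_{ij}(q_j-q_i)=-\frac83q_i$, so the configuration is central. Near the regular octahedron with vertices on the coordinate axes, the conditions on the total mass, the first moments, and the diagonal second moments determine six positive masses. The off-diagonal second moments impose three conditions on the positions, and tilting the axes of the octahedron shows that they are independent. After removing rotations, we are left with a family of convex central shapes of dimension $12-3-3=6$, which exceeds $n-1=5$.

For the Newtonian potential a graph theorem in dimension $n-3$ may still be true, and convex pentagons in the plane are the first case to examine. Our argument does not reach them, since it uses the uniqueness of the affine dependence $\Delta$. A second question is to describe the fibers of the analytic map from $D$ to the mass ratios when $n\geq5$. For four Newtonian bodies this map is injective by~\cite{Tomar}.

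\end{document}
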